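\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sub}[1]{\pagebreak[3]\begin{center}{\bf #1}\end{center}\nopagebreak}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
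\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Rigidity for the stacks of complexes}

\begin{center}{\bf Abstract}\end{center}

We determine the isomorphisms between moduli stacks of complexes. Let $T$ be a
connected dg category over a field of any characteristic. Let $M_T$ be its moduli
stack of objects, regarded as a bare stack of $\infty$-groupoids on ordinary
commutative rings. Our main result concerns the monomorphisms, and more generally the
inertia-preserving morphisms, from an open and closed substack of $M_T$ to a stack
$M_{T'}$. Each of them has the form $E\mapsto\Phi_{[E]}(E)$ for a unique family $\Phi$
of fully faithful functors from $T$ to $T'$ or its opposite, parametrized by the
algebraic $K$-theory of $T$. We say exactly which families give isomorphisms. In
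particular, over an algebraically closed field, a single connected component of the
stack of perfect complexes on a smooth projective variety determines its derived
category. We also show that linear functors between arbitrary dg categories are the
same as morphisms of stacks which respect direct sums and have weight one. The method
is to recover $T$, as a Segal space, from the degenerations of one point of $M_T$.

\begin{center}{\bf R\'esum\'e}\end{center}

Nous d\'eterminons les isomorphismes entre champs de modules de complexes. Si $T$ est
une dg-cat\'egorie connexe sur un corps, tout morphisme pr\'eservant l'inertie d'un
sous-champ ouvert et ferm\'e de $M_T$ vers $M_{T'}$ provient d'une unique famille de
foncteurs pleinement fid\`eles, covariants ou contravariants, param\'etr\'ee par la
$K$-th\'eorie de $T$. La preuve reconstruit $T$ \`a partir des
d\'eg\'en\'erescences d'un seul point du champ.

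\begin{center}{\Large\underline{Contents}}\end{center}

\noindent{\bf 1. Introduction}\newline
{\small The problem, the results, earlier work.}

\noindent{\bf 2. Graded and filtered objects}\newline
{\small Conventions, weights, the Rees construction, connected categories.}

\noindent{\bf 3. Natural functors and linear functors}\newline
{\small A functor of weight one which commutes with base change is linear and exact. The
stack of embeddings.}

\noindent{\bf 4. The point of view of $K$-theory}\newline
{\small A morphism from $M_T$ to a prestack in which degenerations are trivial factors
uniquely through $K$-theory.}

\noindent{\bf 5. The category of degenerations}\newline
{\small The nerve of $T_{/E}$ inside the maps from powers of $\mathbf{A}^1/\Gm$ to $M_T$.
Additive morphisms.}

\noindent{\bf 6. The weights of a morphism}\newline
{\small An inertia-preserving morphism respects gradings up to a sign and a translation.}

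\noindent{\bf 7. Rigidity}\newline
{\small Proof of the main theorem.}

\noindent{\bf 8. Example: rigidity for complexes on a variety}\newline
{\small A Torelli theorem; the list of isomorphisms when $HH^1$ vanishes.}

\section{Introduction}

\sub{From gluing complexes to recognizing them}

Hirschowitz and Simpson \cite{HS} proved that perfect complexes satisfy descent once all
the higher homotopies are taken into account. They announced that the resulting stack is
locally geometric. To\"en and Vaqui\'e \cite{TV} proved geometricity for the complexes
on any smooth proper variety $X$, and for the objects of any smooth and proper dg
category. A derived category thus gives rise to an object of algebraic geometry.

This passage seems to lose a great deal. The descent theorem of \cite{HS} concerns a
stack of Segal categories. The moduli stack is only its {\em interior}, in which the
non-invertible arrows have been discarded. As a bare stack it carries no direct sum and
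no distinguished triangles. Its homotopy groups at a point $E$ involve only the groups
$\Ext^i(E,E)$ with $i\leq 0$.

One therefore wants to know whether the stack determines the category, and whether it has
symmetries that the category does not have. We answer both questions.

\sub{The stack of objects}

Let $k$ be a field. A {\em linear category} is a small, idempotent complete, $k$-linear
stable $\infty$-category, or equivalently a dg category up to Morita equivalence. For a
linear category $T$ and an ordinary commutative $k$-algebra $R$, put
$T_R=T\otimes_{\Perf(k)}\Perf(R)$. Let $M_T(R)$ be the interior of $T_R$, that is, its
maximal subgroupoid. Let $K_T(R)$ be the algebraic $K$-theory space of $T_R$. There is a
morphism
$$
M_T\longrightarrow K_T,\qquad E\mapsto [E].
$$
For $T$ smooth and proper, $M_T$ is the underived truncation of the stack of \cite{TV}.
We make no such finiteness assumption. We shall ask that $T$ be {\em connected} in the
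sense of Definition \ref{connected}. This holds for $\Perf(X)$ when $X$ is smooth,
projective and geometrically connected.

A morphism of stacks $f:P\to Q$ {\em preserves inertia} if $\Aut(E)\to\Aut(f(E))$ is an
equivalence of spaces for every $R$ and every $E\in P(R)$. Every monomorphism has this
property, and in particular every isomorphism and every immersion.

\sub{Why $K$-theory must appear}

Let $\Emb(T,T')(R)$ be the space of fully faithful $R$-linear functors $T_R\to T'_R$. Such
a functor induces a monomorphism of moduli stacks. So does a fully faithful functor to
the opposite category, because inverting arrows identifies $M_{T'^{op}}$ with $M_{T'}$,
and $K_{T'^{op}}$ with $K_{T'}$. We put
$$
\Emb^{\pm}(T,T')=\Emb(T,T')\sqcup\Emb(T,T'^{op}).
$$

These functors do not account for everything. On the stack of perfect complexes of rank
zero on $X$, the formula
$$
E\mapsto E\otimes\det E
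$$
defines an automorphism. Here the functor $-\otimes\det E$ which is applied to $E$ depends
on $E$ itself, through its class in $K$-theory.

This suggests a general construction. Every open and closed substack $P\subset M_T$ is the
inverse image of an open and closed part $K_P\subset K_T$ (Corollary \ref{factor}). A
morphism $\Phi:K_P\to\Emb^\pm(T,T')$, written $v\mapsto\Phi_v$, gives two morphisms
$$
f_\Phi:P\to M_{T'},\quad E\mapsto\Phi_{[E]}(E),
\qquad\qquad
g_\Phi:K_P\to K_{T'},\quad v\mapsto\Phi_v(v).
$$

\sub{A rigidity theorem}

\begin{theorem}\label{main}
Let $T$ and $T'$ be linear categories, with $T$ connected, and let $P\subset M_T$ be open
and closed.
\newline
(i) Every inertia-preserving morphism $f:P\to M_{T'}$ is of the form $f_\Phi$ in a unique
way. More precisely, the fibre over $f$ of the map
$$
\Map(K_P,\Emb^\pm(T,T'))\longrightarrow\Map(P,M_{T'}),\qquad\Phi\mapsto f_\Phi,
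$$
is contractible.
\newline
(ii) The morphism $f_\Phi$ is an isomorphism onto an open and closed substack
$P'\subset M_{T'}$ if and only if every $\Phi_v$ is an equivalence and $g_\Phi$ is an
isomorphism of $K_P$ onto $K_{P'}$.
\end{theorem}

The theorem computes the whole space of isomorphisms from $P$ to $P'$, with its higher
homotopy groups. Evaluating $\Phi$ at a point gives a Torelli theorem.

\begin{corollary}\label{torelli}
Let $T$ be connected. Suppose that an open and closed substack of $M_T$ having a
$k$-point is isomorphic to an open and closed substack of $M_{T'}$. Then $T$ is
equivalent to $T'$ or to $T'^{op}$.
\end{corollary}

In particular, for $T$ connected, smooth and proper, the derived stack of \cite{TV} is
determined up to isomorphism, among such stacks, by its truncation. In \S 8 we specialize
to varieties. If $HH^1(X)=0$, as for a K3 surface, every isomorphism between components is
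composed of a Fourier--Mukai equivalence, a twist by a line bundle on the stack, and
possibly duality.

If the direct sum is remembered, the dependence on $K$-theory disappears, and no hypothesis
on the categories or on inertia is needed. A morphism $M_T\to M_{T'}$ has {\em weight one}
if it carries the action of $\Gm$ by scalars on each object $E$ to the action by scalars on
the image of $E$.

\begin{theorem}\label{additive}
For all linear categories $T$ and $T'$, the space of linear functors $T\to T'$ is
equivalent to the space of morphisms of stacks of $E_\infty$-monoids
$(M_T,\oplus)\to(M_{T'},\oplus)$ which have weight one.
\end{theorem}

\sub{The degenerations of a point}

Let $\Theta=\mathbf{A}^1/\Gm$. A map $\Theta\to M_T$ sending the open point to $E$ is a
filtration of $E$. In an abelian category the filtrations of $E$ see only its subobjects.
In a stable category {\em every} chain of arrows $X_0\to\cdots\to X_n\to E$ is a filtration
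of $E$, even when $E=0$. Such chains give maps $\Theta^{n+1}\to M_T$, and as $n$ varies they
form the nerve of the category $T_{/E}$.

The chains are singled out among all maps by a condition on weights. The main point is that
an inertia-preserving morphism respects this condition up to a sign and a translation. We
deduce this from the combinatorics of the roots of type $A$. The morphism then induces a
functor $\Phi_E$ for each point $E$. It remains to show that these functors are linear and
that they depend only on $[E]$. These two steps come first in the text, in \S 3 and \S 4.

The proof uses points with arbitrarily large automorphism groups. It says nothing about
isomorphisms defined only on a bounded open substack, such as a semistable locus.

\sub{History, related work and techniques}

The model for Theorem \ref{main} is the theorem of Kouvidakis and Pantev \cite{KP} on the
automorphisms of the moduli space of bundles on a curve. For stacks of bundles on curves,
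there are Torelli theorems in \cite{ABGM} and \cite{GGL}, and the isomorphisms are listed
in \cite{ABG} in the case of fixed determinant. For complexes, Cheng and Olander \cite{CO}
show that a fully faithful Fourier--Mukai functor induces an open immersion of moduli
stacks. Theorem \ref{main} goes in the opposite direction. The reconstruction theorem of
Bondal and Orlov \cite{BO} starts from the category, and can be applied after ours.

The description of filtrations by $\Theta$ is due to Simpson \cite{Si}, and we use it in the
form given by Moulinos \cite{Mo}. The study of a stack through the maps from powers of
$\Theta$ based at a point comes from Halpern-Leistner \cite{HL}. Recovering categories of
factorizations from the flags of Waldhausen's $S$-construction \cite{Wa} is an idea from the
theory of $2$-Segal spaces \cite{DK}, \cite{GKT}. Lemma \ref{degreeone} is a derived form of
the classification of strict polynomial functors of degree one \cite{FS}. Splitting an
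extension by scaling its class, as in \S 4, is a familiar device of $\mathbf{A}^1$-homotopy
theory. The use of roots in \S 6 imitates the classical determination of the automorphisms
of $GL_n$. We use \cite{Lu} for the formal properties of stable and linear
$\infty$-categories.

\section{Graded and filtered objects}

From now on ``category'' means $\infty$-category, and linear functors are exact. A {\em ring}
is an ordinary commutative $k$-algebra, and $\kappa$ always denotes an algebraically closed
field containing $k$. A {\em prestack} is a functor from rings to spaces, and $\uHom$ is the
internal Hom of prestacks. Questions of size are handled with universes.

For a set $A$, we write $\underline{A}$ for the sheaf of locally constant functions with values
in $A$. A {\em locally constant function} on a prestack is a morphism to some $\underline A$, and
an {\em open and closed} part is a level set of such a function. Disjoint unions are those of
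stacks: an $R$-point of $\Yy\sqcup\Yy'$ is a decomposition $R=R_1\times R_2$ together with points
of $\Yy(R_1)$ and $\Yy'(R_2)$.

The functor $R\mapsto T_R$ commutes with finite products and filtered colimits. For
$X,Y\in T_R$ and $R\to R'$ we have
$$
\RHom(X_{R'},Y_{R'})=\RHom(X,Y)\otimes^{\mathbf L}_RR'.
$$
For a prestack $S$ we put $T_S=\lim_{\Spec R\to S}T_R$. Its interior is $\Map(S,M_T)$.

\begin{lemma}\label{nakayama}
An object $X\in T_R$ which vanishes at every geometric point $R\to\kappa$ is zero.
\end{lemma}
\pf
Suppose $X\neq0$. An object which vanishes over a filtered colimit of rings vanishes at a
finite stage. By Zorn's lemma there is therefore an ideal $I$ which is maximal among those with
$X_{R/I}\neq0$. Replace $R$ by $R/I$. For $a\neq0$ we then have $X\otimes N=0$ in $\Ind T_R$ for
every $R/a$-module $N$.

If $ab=0$ with $a,b\neq0$, then $R$ is an extension of $R/a$ by the $R/b$-module $aR$, which
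forces $X=0$. So $R$ is a domain, and its nonzero elements act invertibly on $X$. Hence $X$
remains nonzero over the fraction field, and over its algebraic closure.
\eop

\sub{Weights}

Quotients by tori will be taken as prestacks. Since $R\mapsto T_R$ is a stack, this has no
effect on the categories $T_S$.

Let $G_A$ be the split torus with character lattice $A$. An object of $T_{BG_A\times\Spec R}$ is
a finitely supported $A$-graded object of $T_R$. Its {\em weights} are the degrees of its nonzero
pieces. It is {\em pure of weight $m$} if it has no weight other than $m$. A homomorphism
$u:A\to A'$ gives a map $BG_{A'}\to BG_A$, and pullback along this map regrades an object by $u$.
Every morphism of moduli stacks acts on graded objects by composition, and this action commutes
with regrading.

For a finite set $I$, the prestack $\Theta^I$ has points $0$ and $1$. Restriction to
$BG_{\ZZ^I}\subset\Theta^I$ is denoted by $\gr$. We write $F\tw m$ for the twist of $F$ by the
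line bundle attached to a character $m$, both on $\Theta^I$ and on $BG_A$.

We recall the Rees construction. It is \cite[Theorem 1.1 and \S 6]{Mo}, applied in each variable
and with coefficients in $\Ind T_R$. Families of objects of $\Ind T_R$ over $\Theta^I$ are graded
$R[t_i]_{i\in I}$-modules in $\Ind T_R$, that is, functors $m\mapsto F_m$ from the ordered set
$\ZZ^I$ to $\Ind T_R$. The functor $\gr$ is the associated graded, and the fibre at $1$ is the
colimit. For $X\in T_R$, the object $X\tw m$ has value $X$ at indices $\geq m$ and $0$ elsewhere.

The subcategory $T_{\Theta^I\times\Spec R}$ consists of the graded modules whose underlying module
is compact. These are the compact graded modules, since graded morphisms form a natural direct
summand of all morphisms. They form the thick subcategory generated by the $X\tw m$.

A map $\alpha:J\to I$ gives a morphism $\Theta^J\to\Theta^I$ by the formula
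$t_i=\prod_{\alpha(j)=i}t_j$. Pullback along it sends $X\tw m$ to $X\tw{\alpha^*m}$. It is the
left Kan extension along $\alpha^*:\ZZ^I\to\ZZ^J$.

\begin{lemma}\label{window}
Let $C\subset\ZZ^I$ be finite, with the induced order. Left Kan extension identifies
$\Fun(C,T_R)$ with the full subcategory of the $F\in T_{\Theta^I\times\Spec R}$ such that the
weights of $\gr F$ lie in $C$.

In particular $\gr F=0$ implies $F=0$. If $\gr F$ is pure of weight $m$, then $F=X\tw m$ for a
unique $X\in T_R$.
\end{lemma}
\pf
The functor is exact and fully faithful. Its source is generated under extensions by the
$X\tw m$ with $m\in C$, so its image satisfies the condition.

Conversely let $F\neq0$ satisfy the condition. The support of $F$ is bounded below, so it has a
minimal element $m$. Then $F_m=\gr_mF$, whence $m\in C$ and $F_m\in T_R$. The cone of
$F_m\tw m\to F$ has one weight fewer than $F$. We conclude by induction.
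\eop

For $Z\in T_R$ we put
$$
D(Z)=Z\oplus Z[1].
$$
The cone of $t:Z\tw1\to Z$ is a family over $\Theta$ whose fibre at $1$ is zero and whose fibre at
$0$ is $D(Z)$. Thus every object $E$ degenerates to $E\oplus D(Z)$. In particular an open and
closed substack of $M_T$ is stable under adding objects $D(Z)$.

\sub{Connected categories}

\begin{definition}\label{connected}
An object $Z\in T_\kappa$ is {\em connected} if it is nonzero and the graded ring
$\bigoplus_{i\leq0}\Ext^i(Z,Z)$ has no central idempotent of degree zero other than $0$ and $1$.
The category $T$ is {\em connected} if, for every $\kappa$, each object of $T_\kappa$ is a direct
summand of a connected object.
\end{definition}

\begin{lemma}\label{examples}
The category $T$ is connected in each of the following cases:
\newline
(a) the spaces $\Ext^0(X,Y)$ are finite dimensional, and each $T_\kappa$ is nonzero and is not a
product of two nonzero linear categories;
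\newline
(b) $T$ is generated as a thick subcategory by an object $G$ such that each $G_\kappa$ is connected.
\end{lemma}
\pf
(a) The Krull--Schmidt theorem holds in $T_\kappa$. Any two indecomposable objects are joined by a
chain of nonzero Ext groups, since otherwise $T_\kappa$ would be a product. Inserting shifts, we may
take all these groups in degrees $\leq0$. Given an object, add to it the members of chains joining
its indecomposable summands. A central idempotent is $0$ or $1$ on each indecomposable summand, and
it is constant along the chains.

(b) An object $E$ is a retract of an iterated extension of objects $G_\kappa[j]$ with $|j|\leq N$.
The sum $G'$ of these shifts is connected. Let $e$ be a central idempotent for $E\oplus G'$. We may
suppose that it is zero on $G'$. Then $\Ext^0(G',eE)=0$, so $\Ext^0(E,eE)=0$, and $e=0$.
\eop

When $T$ is connected we fix a nonzero object $W\in T$. The $R$-module
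$\Ext^0(W_R,W_R)=\Ext^0(W,W)\otimes_kR$ is free. The locus in $\Spec R$ where one of its elements
does not vanish is therefore open.

\section{Natural functors and linear functors}

Fix a ring $R$. A {\em natural functor} from $T$ to $T'$ over $R$ is a morphism from
$R'\mapsto T_{R'}$ to $R'\mapsto T'_{R'}$, these being regarded as functors from $R$-algebras to
categories. Neither linearity nor exactness is required. A natural functor induces a functor
$T_S\to T'_S$ for each prestack $S$ over $R$. It has {\em weight one} if, for all $R'$ and
$X\in T_{R'}$, it sends the object $X\tw1$ over $B\Gm\times\Spec R'$ to an object which is pure of
weight one.

Let $\Vv(R')$ be the ordinary category of the modules $R'^a$, $a\geq0$, whose arrows are the
matrices. The natural functors from $\Vv$ to $T'$ over $R$ form a stable category. Each $Y\in T'_R$
defines one of them, $jY:a\mapsto Y^a$. A natural functor $G$ from $\Vv$ to $T'$ has {\em weight
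one} if the scalar matrices act with weight one on every $G(a)$.

\begin{lemma}\label{degreeone}
If $G$ has weight one, then $\RHom(jY,G)\to\RHom(Y,G(1))$ is an equivalence. The functor $j$ is fully
faithful, and its image consists of the natural functors of weight one.
\end{lemma}
\pf
The nerve of $\Vv$ is, in degree $m$, the sum over $(a_0,\ldots,a_m)$ of the affine spaces of chains
of matrices $R^{a_0}\to\cdots\to R^{a_m}$. Let $B_{a_0,\ldots,a_m}$ be their coordinate rings, which
are free over $R$. The cosimplicial formula for natural transformations gives
$$
\RHom(jY,G)=\mathrm{Tot}_m\prod_{a_0,\ldots,a_m}\RHom(Y^{a_0},G(a_m))\otimes_RB_{a_0,\ldots,a_m}.
$$
Fix $q$ and put $H(a)=\Ext^q(Y,G(a))$. A matrix $g$ acts on $H$ by a map $H(g)$ which depends
polynomially on $g$. The weight hypothesis says that it depends linearly on $g$. In particular $H$ is
additive.

Consider the complex whose $m$-cochains are the families of polynomial functions
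$\varphi(g_0,\ldots,g_m)$, with values in $H(a_m)$, of chains
$$
R\xrightarrow{g_0}R^{a_0}\xrightarrow{g_1}\cdots\xrightarrow{g_m}R^{a_m}.
$$
Its cofaces compose two consecutive matrices or apply the last matrix to the value. Augmented by
$H(1)$, this complex is exact: a contraction is obtained by taking $a_0=1$ and $g_0=1$.

The cofaces preserve the degree in $g_0$, and the augmentation lands in degree one. So the part which
is linear in $g_0$ is also a resolution of $H(1)$. This part is the complex obtained by applying
$\Ext^q$ termwise to the cosimplicial object above. The spectral sequence of the totalization is thus
concentrated in cosimplicial degree zero from its second page on. This proves the first assertion,
and with it the full faithfulness of $j$.

Taking $Y=G(1)$ gives a morphism $jG(1)\to G$ which is invertible for $a=1$. After applying any
$\Ext^q(Z,-)$ both sides are additive in $a$. It is therefore invertible for all $a$.
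\eop

\begin{proposition}\label{linear}
Extension of scalars identifies the space of $R$-linear functors $T_R\to T'_R$ with the space of
natural functors of weight one from $T$ to $T'$ over $R$.
\end{proposition}
\pf
We work in the cartesian closed category of functors from $R$-algebras to categories. There $\Vv$ is
a commutative monoid under tensor product, and $T$, $T'$ are $\Vv$-modules.

The internal Hom $\uHom(\Vv,T')$ is the cofree $\Vv$-module on $T'$. A natural functor $\Phi:T\to T'$
is thus the same as a $\Vv$-linear morphism
$$
T\to\uHom(\Vv,T'),\qquad X\mapsto(V\mapsto\Phi(V\otimes X)).
$$
The unit of this adjunction is $j:T'\to\uHom(\Vv,T')$. By Lemma \ref{degreeone}, applied over every
$R$-algebra, $j$ is a monomorphism, and the displayed morphism factors through it exactly when $\Phi$
has weight one. So the natural functors of weight one are the same as the $\Vv$-linear morphisms
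$T\to T'$.

Such a morphism $\Phi$ is additive. Indeed $\Phi(0)=0$, and the map
$\Phi(X)\oplus\Phi(Y)\to\Phi(X\oplus Y)$ is invertible when $X=Y$. The general case is a retract of
the case of the pair $(X\oplus Y,X\oplus Y)$.

It is also exact. Let $X'\to X\to X''$ be a cofibre sequence. By Lemma \ref{window} with $C=\{0,1\}$,
the arrow $X'\to X$ defines an object $F$ over $\Theta$. There is a cofibre sequence
$X'\to F\to X''\tw1$ over $\Theta$ whose fibre at $1$ is the given sequence and whose associated graded
is split. Apply $\Phi$ and take the total cofibre. Its associated graded vanishes by additivity, so it
vanishes by Lemma \ref{window}. Now restrict to $1$.

Finally, $\Perf(R')$ is the idempotent complete stable envelope of the additive category $\Vv(R')$.
Exact $\Vv(R')$-linear functors are therefore the same as $R'$-linear functors. A compatible family of
such functors is the same as its member over $R$, because $T_{R'}$ is obtained from $T_R$ by extension
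of scalars.
\eop

\sub{The stack of embeddings}

\begin{lemma}\label{pure}
Let $T$ be connected and write $\Emb=\Emb(T,T')$. The rule $(\Psi,m)\mapsto\Psi\tw m$ defines
isomorphisms
$$
\Emb\times\underline A\cong\uHom(BG_A,\Emb),\qquad
\Emb\times\underline{\ZZ^I}\cong\uHom(\Theta^I,\Emb).
$$
\end{lemma}
\pf
An $R$-point of $\uHom(BG_A,\Emb)$ is a linear functor $\Psi$ from $T_R$ to graded objects of $T'_R$
whose underlying functor is fully faithful. The projector onto the part of weight $m$ of $\Psi(X)$
comes from an idempotent $p_m(X)\in\Ext^0(X,X)$. These idempotents commute with morphisms of all
degrees and are compatible with base change.

At a geometric point, exactly one $p_m$ is the identity on a given connected object, and the others
vanish on it. Any two objects are summands of one connected object, so this $m$ is the same for all
objects. It is characterized by $p_m(W)\neq0$, which is an open condition. Hence $m$ is a locally
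constant function on $\Spec R$. Where it is constant, Lemma \ref{nakayama} shows that every $\Psi(X)$
is pure of weight $m$. This gives the first isomorphism.

The second follows by applying the first to $\gr\Psi$ and using the last assertion of Lemma
\ref{window}.
\eop

\section{The point of view of $K$-theory}

Say that a prestack $\Yy$ is {\em $\Theta$-invariant} if the two morphisms $\uHom(\Theta,\Yy)\to\Yy$
given by evaluation at $0$ and at $1$ are homotopic.

\begin{theorem}\label{ktheory}
For every linear category $T$ and every $\Theta$-invariant prestack $\Yy$, the morphism
$\uHom(K_T,\Yy)\to\uHom(M_T,\Yy)$ is an isomorphism.
\end{theorem}
\pf
Call a morphism of prestacks a {\em weak equivalence} if $\uHom(-,\Yy)$ makes it invertible. Weak
equivalences are stable under colimits, finite products and retracts. Call two morphisms $A\to B$
{\em $\Theta$-homotopic} if they are the restrictions to $0$ and $1$ of a morphism $\Theta\times A\to B$.
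Two such morphisms induce homotopic morphisms on $\uHom(-,\Yy)$. So a morphism which has an inverse up
to $\Theta$-homotopy is a weak equivalence.

\medskip\noindent{\em Group completion.}
Write $M=M_T$, an $E_\infty$-monoid under $\oplus$. The shear map
$$
M\times M\to M\times M,\qquad(X,Y)\mapsto(X\oplus Y,Y)
$$
has the inverse $(X,Y)\mapsto(X\oplus Y[1],Y)$ up to $\Theta$-homotopy, because $X$ degenerates to
$X\oplus D(Y)$. It carries the action of $M$ on the second factor to the diagonal action. Passing to
the quotients, which are bar constructions, we find that $M\to(M\times M)/M=M^{gp}$ is a weak
equivalence.

\medskip\noindent{\em Negligible spectra.}
Call a presheaf $A$ of connective spectra {\em negligible} if $*\to\Omega^\infty A$ is a weak
equivalence. For a cofibre sequence $A\to B\to C$ of such presheaves, $\Omega^\infty C$ is the
realization of $\Omega^\infty B\times(\Omega^\infty A)^\bullet$. Thus $\Omega^\infty B\to\Omega^\infty C$
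is a weak equivalence when $A$ is negligible. It follows that negligible presheaves are stable under
suspensions and extensions. They are also stable under retracts and filtered colimits.

\medskip\noindent{\em The $S$-construction.}
Let $S_\bullet$ be the interior of Waldhausen's construction on $R\mapsto T_R$. Thus $S_n$ is the
moduli stack of the linear category of chains $X_1\to\cdots\to X_n$. The split chains define a morphism
of simplicial $E_\infty$-monoids from the bar construction $M^\bullet$ to $S_\bullet$. In degree $n$ it
has the retraction $\gr$. The Rees construction is a $\Theta$-homotopy from the composite
$S_n\to M^n\to S_n$ to the identity.

By the first step, $(M^{gp})^n\to S_n^{gp}$ is therefore a weak equivalence. As a morphism of presheaves
of connective spectra it is split injective. Its cofibre $A_n$ is negligible, because
$*\to\Omega^\infty A_n$ is a retract of it. Moreover $A_0=A_1=0$.

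Realization gives a cofibre sequence $\Sigma M^{gp}\to\Sigma K_T\to|A_\bullet|$, and hence a cofibre
sequence
$$
\Sigma^{-2}|A_\bullet|\to M^{gp}\to K_T.
$$
The skeletal filtration of the first term has graded pieces $\Sigma^{n-2}\overline A_n$ for $n\geq2$,
where the normalization $\overline A_n$ is a direct summand of $A_n$ \cite[\S 1.2.4]{Lu}. The first term
is therefore connective and negligible. So $M^{gp}\to K_T$ is a weak equivalence.
\eop

\begin{corollary}\label{factor}
Every open and closed $P\subset M_T$ is the inverse image of a unique open and closed $K_P\subset K_T$.
If $T$ is connected, then
$$
\Map(K_P,\Emb^\pm(T,T'))\to\Map(P,\Emb^\pm(T,T'))
$$
is an equivalence.
\end{corollary}
\pf
By Lemma \ref{pure}, both evaluations on $\uHom(\Theta,\Emb)=\Emb\times\underline\ZZ$ are the first
projection. So $\Emb(T,T')$ is $\Theta$-invariant. The idempotent functions on $\Theta\times\Spec R$
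come from $R$, so disjoint unions of such stacks and of points are also $\Theta$-invariant.

Apply the theorem to $*\sqcup*$ and to $\Emb^\pm\sqcup\,*$. The first case gives $K_P$. The second gives
the stated equivalence, on taking fibres over the characteristic function of $P$.
\eop

\begin{lemma}\label{cartesian}
If $\Phi:K_P\to\Emb^\pm(T,T')$ takes its values in equivalences, the following square is cartesian:
$$
\begin{array}{ccc}
P&\xrightarrow{\ f_\Phi\ }&M_{T'}\\
\downarrow&&\downarrow\\
K_P&\xrightarrow{\ g_\Phi\ }&K_{T'}.
\end{array}
$$
\end{lemma}
\pf
Let $v\in K_P(R)$. The map from the fibre over $v$ on the left to the fibre over $\Phi_v(v)$ on the right
is induced by the single functor $\Phi_v$, which is an equivalence.
\eop

\section{The category of degenerations}

For $n\geq-1$ let $[n]=\{0,\ldots,n\}$. The prestacks $\uHom(\Theta^{[n]},M_T)$ form a simplicial object,
augmented over $M_T$ by evaluation at $1$. It depends only on the stack $M_T$. Twisting by characters
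gives an action on it of the simplicial group $\ZZ^{[\bullet]}$, compatible with the augmentation.

For $0\leq j\leq n+1$, let $v_j\in\ZZ^{[n]}$ be the characteristic function of $\{i:i<j\}$. These vectors
form a chain
$$
C_n=\{v_0<v_1<\cdots<v_{n+1}\}.
$$
Let $N_n(T)\subset\uHom(\Theta^{[n]},M_T)$ consist of the objects whose associated graded has its weights
in $C_n$.

Recall that the {\em nerve} of a category $\mathcal C$ is the simplicial space whose $n$-th term is the
interior of $\Fun([n],\mathcal C)$. The nerve functor is fully faithful, with image the complete Segal
spaces of \cite{Re}.

\begin{proposition}\label{nerve}
The $N_n(T)$ form an augmented simplicial subobject. An $R$-point of $N_n(T)$ is a chain
$X_0\to\cdots\to X_n\to X_{n+1}$ in $T_R$. Its graded piece of weight $v_j$ is the cone of
$X_{j-1}\to X_j$, where $X_{-1}=0$. The fibre of $N_\bullet(T)(R)$ over $E\in M_T(R)$ is the nerve of
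$(T_R)_{/E}$, naturally in $R$ and $E$.
\end{proposition}
\pf
The description of the points is Lemma \ref{window}. Let $\alpha:[m]\to[n]$ be order preserving. Then
$\alpha^*v_j=v_{j'}$, where $j'$ is the number of $i$ with $\alpha(i)<j$. So $\alpha^*$ maps $C_n$ to
$C_m$, and the simplicial operator is left Kan extension along this map.

For $i\leq m$ we have $\alpha^*v_j\leq v_i$ if and only if $j\leq\alpha(i)$. The map $C_n\to C_m$ thus
has the right adjoint $v_i\mapsto v_{\alpha(i)}$, $v_{m+1}\mapsto v_{n+1}$. Left Kan extension along a
functor is restriction along its right adjoint, compatibly with composition. The operator therefore sends
a chain to $X_{\alpha(0)}\to\cdots\to X_{\alpha(m)}\to X_{n+1}$, and the augmentation sends it to
$X_{n+1}$.
\eop

\sub{Proof of Theorem \ref{additive}}

Let $f$ be a morphism of $E_\infty$-monoids of weight one. By regrading, it sends pure objects to pure
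objects of the same weight. Since it respects sums, it maps $N_\bullet(T)$ to $N_\bullet(T')$. On the fibres
over $0$ we obtain a morphism from the nerve of $T_R$ to that of $T'_R$, natural in $R$ and compatible with
$\oplus$. This is a natural functor $\Phi$ from $T$ to $T'$, symmetric monoidal for $\oplus$. Such a
monoidal structure on a functor is unique, because $\oplus$ is the coproduct.

The vertex $X\to0$ of the nerve has associated graded $X\oplus X[1]\tw1$. So $\Phi(X)$ is the part of
weight zero of $f(X)\oplus f(X[1]\tw1)$, which is $f(X)$. This identifies $f$, as a morphism of
$E_\infty$-monoids, with the restriction of $\Phi$ to interiors. In particular $\Phi$ has weight one, and
it is a linear functor by Proposition \ref{linear}.

Conversely, if $f$ is induced by a linear functor $\Psi$, then $f$ acts on chains by applying $\Psi$. Hence
$\Phi=\Psi$. Both identifications are natural, so the two constructions are inverse to each other.
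\eop

\section{The weights of a morphism}

In this section $T$ is connected, $P\subset M_T$ is open and closed, and $f:P\to M_{T'}$ preserves inertia.
This last condition says that the square formed by $f$ and the induced morphism of free loop stacks is
cartesian. It is therefore inherited by $\uHom(S,f)$ for every prestack $S$.

\sub{A lemma on roots}

From now on $S$ and $S'$ denote finite sets with at least two elements, and $(e_s)$ is the basis of $\ZZ^S$.
A {\em root} is a vector $e_s-e_t$ with $s\neq t$. A {\em simplex} with base point $c\in\ZZ^S$ and sign
$\varepsilon=\pm1$ is the set $\{c+\varepsilon e_s:s\in S\}$. For $|S|=2$, every simplex can be written with
either sign.

\begin{lemma}\label{roots}
(a) Let $\Sigma\subset\ZZ^S$ have at most $|S|$ elements, and suppose that every root is a difference of two
of them. Then $\Sigma$ is a simplex.
\newline
(b) Suppose that the simplex with base point $c'$ and sign $\varepsilon'$ contains $c+\varepsilon e_s$ for all
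$s$ in a subset $S_0$. If $|S_0|\geq3$, then $\varepsilon'=\varepsilon$. If $|S_0|\geq2$ and
$\varepsilon'=\varepsilon$, then $c'=c$.
\end{lemma}
\pf
(a) Counting ordered pairs shows that $|\Sigma|=|S|$ and that all nonzero differences are roots. Translate so
that $0\in\Sigma$. The other elements are roots with pairwise scalar products $1$. Any two of them share their
positive term or their negative term.

Suppose that $e_a-e_b$ and $e_a-e_{b'}$ occur, with $b\neq b'$. A root $e_d-e_b$ with $d\neq a$ has scalar
product $\leq0$ with $e_a-e_{b'}$. So all the roots in $\Sigma$ have positive term $e_a$. The case of a shared
negative term is symmetric. As there are $|S|-1$ roots in $\Sigma$, it is a simplex.

(b) Put $u=\varepsilon(c'-c)$. If $\varepsilon'=-\varepsilon$, then for each $s\in S_0$ we can write
$u=e_s+e_{s'}$. This is possible for at most two values of $s$. If $\varepsilon'=\varepsilon$, we can write
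$u=e_s-e_{s'}$. For $u\neq0$ this is possible for at most one value of $s$.
\eop

\sub{Decompositions}

A {\em decomposition} indexed by $S$ over $R$ is a family $E=(E_s)_{s\in S}$ of objects of $T_R$ whose sum lies
in $P(R)$. Placing $E_s$ in weight $e_s$, we regard it as a morphism $BG_{\ZZ^S}\times\Spec R\to P$. Thus $f(E)$
is a $\ZZ^S$-graded object of $T'_R$. Let $\wt(E)$ be the set of weights of $f(E)$.

A map $\sigma:S\to S'$ induces $\sigma_*:\ZZ^S\to\ZZ^{S'}$, and regrading gives a decomposition $\sigma_*E$. We
have $\wt(\sigma_*E)=\sigma_*\wt(E)$. An {\em enlargement} of $E$ is a decomposition of the form
$(E_s\oplus D(Z_s))_{s\in S}$.

For any object $X\in P(R)$, the module $\Ext^0(X,X)$ is the kernel of
$\pi_0\Aut(X_{R[\eta]})\to\pi_0\Aut(X)$, where $\eta^2=0$. So $f$ induces an $R$-linear bijection
$$
df:\Ext^0(X,X)\to\Ext^0(f(X),f(X)),
$$
compatible with base change and with conjugation by automorphisms.

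\begin{lemma}\label{simplex}
Let $E$ be a decomposition over $\kappa$.
\newline
(a) If $E'$ is an enlargement of $E$, then $\wt(E)\subset\wt(E')$.
\newline
(b) If $\Ext^0(E_s,E_t)\neq0$ for all $s,t$, then $\wt(E)$ is a simplex.
\end{lemma}
\pf
(a) There is a family of decompositions over $\Theta$ with fibre $E$ at $1$ and $E'$ at $0$. Apply $f$. By
Lemma \ref{window}, a graded piece which vanishes at $0$ also vanishes at $1$.

(b) Every root is a weight of the torus $G_{\ZZ^S}$ acting by conjugation on
$\Ext^0(\bigoplus E_s,\bigoplus E_s)$. Since $df$ is equivariant, every root is a difference of two elements of
$\wt(E)$. By Lemma \ref{roots} it suffices to show that $|\wt(E)|\leq|S|$.

Choose a connected object $Z$ having all the $E_s$ as summands. Then $E_s\oplus D(Z)$ is connected. Indeed, a
central idempotent is $0$ or $1$ on $Z$. It commutes with the inclusion $E_s\to Z$ and with the identity of $Z$
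regarded as an element of $\Ext^{-1}(Z,Z[1])$. By (a) we may therefore assume that each $E_s$ is connected.

Write $f(E)=\bigoplus_{w\in\wt(E)}Y_w$. Since $\uHom(BG_{\ZZ^S},f)$ preserves inertia, we have an isomorphism of
group prestacks over $\kappa$
$$
\prod_{s\in S}\Aut(E_s)\cong\prod_{w\in\wt(E)}\Aut(Y_w).
$$
For a group prestack $G$, consider the abelian group of the homomorphisms $\Gm\to\pi_0G$ which act trivially by
conjugation on all the $\pi_iG$, $i\geq0$.

For $G=\Aut(X)$, the values of these functors on a $\kappa$-algebra $R$ are $(\Ext^0(X,X)\otimes R)^\times$ for
$i=0$ and $\Ext^{-i}(X,X)\otimes R$ for $i>0$. A homomorphism from $\Gm$ has the form $t\mapsto\sum p_nt^n$,
where the $p_n$ are orthogonal idempotents with sum $1$. It acts trivially exactly when the $p_n$ are central in
$\bigoplus_{i\leq0}\Ext^i(X,X)$. In degree zero one sees this by conjugating the units $1+a\eta$.

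Our group thus contains $\ZZ$ if $X\neq0$, and equals $\ZZ$ if $X$ is connected. For the left side of the
isomorphism it is $\ZZ^S$. For the right side it contains $\ZZ^{\wt(E)}$. Comparing ranks gives the inequality.
\eop

For a decomposition $E$, let $E^+$ be the enlargement $(E_s\oplus D(W))_{s\in S}$.

\begin{proposition}\label{weights}
There are a locally constant function $\varepsilon:P\to\underline{\{\pm1\}}$ and, for each $S$, a locally constant
function $c$ with values in $\ZZ^S$ on the prestack of decompositions indexed by $S$, with the following
properties. We write $\varepsilon$ for $\varepsilon(\bigoplus E_s)$.
\newline
(a) Over $\kappa$, the set $\wt(E^+)$ is the simplex with base point $c(E)$ and sign $\varepsilon$. This determines
the two functions.
\newline
(b) Enlarging $E$ does not change $c(E)$.
\newline
(c) For every map $\sigma:S\to S'$ we have $c(\sigma_*E)=\sigma_*c(E)$.
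\newline
(d) Over a ring on which $c(E)$ and $\varepsilon$ are constant,
$$
\wt(E)\subset\{c(E)+\varepsilon e_s:E_s\neq0\}.
$$
\end{proposition}
\pf
We first work over $\kappa$. Put $\Sigma(E)=\wt(E^+)$. By Lemma \ref{simplex} it is a simplex containing $\wt(E)$.
It is unchanged by enlargement, since it can only increase and always has $|S|$ elements. As $\sigma_*(E^+)$ is an
enlargement of $\sigma_*E$, we get
\begin{equation}\label{inclusion}
\sigma_*\Sigma(E)=\wt(\sigma_*(E^+))\subset\Sigma(\sigma_*E).
\end{equation}

For $X\in P(\kappa)$, let $\varepsilon(X)$ be the sign of $\Sigma(X,0,0)$. If $|S|\geq3$, apply (\ref{inclusion})
and Lemma \ref{roots}(b) to the two maps
$$
S\longrightarrow S\sqcup\{a,b\}\longrightarrow\{*,a,b\}.
$$
They show that the sign of $\Sigma(E)$ is $\varepsilon(\bigoplus E_s)$. If $|S|=2$, we choose to write $\Sigma(E)$
with this sign. Let $c(E)$ be the resulting base point. Then (a) and (b) hold.

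By (\ref{inclusion}) and Lemma \ref{roots}(b), property (c) holds when the image of $\sigma$ has at least two
elements. It follows in general from the factorization $S\to S\sqcup S'\to S'$.

If $E_s=0$, let $\sigma:S\to S$ send $s$ to another element and fix the others. Then $\sigma_*E=E$, so
$\sigma_*c(E)=c(E)$ and $\wt(E)=\sigma_*\wt(E)$. Thus $c(E)+\varepsilon e_s\notin\wt(E)$. This proves (d) over
$\kappa$.

Now let $E$ be a decomposition over any ring $R$. We show that $\Sigma$ is locally constant on $\Spec R$. Write
$f(E^+)=\bigoplus Y_w$, and let $a_w$ be the inverse image under $df$ of the projector onto $Y_w$.

At a geometric point, differentiate the action of the torus. We find that $df$ maps the span of the projectors onto
the $E_s^+$ into the span of the projectors onto the $Y_w$. Both spans have dimension $|S|$, so they correspond under
$df$. At this point $a_w$ is therefore a scalar on each $E_s^+$, and it is nonzero exactly when $w\in\Sigma$.

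Consequently $w\in\Sigma$ if and only if one of the diagonal blocks of $a_w$ on the copies of $W$ does not vanish.
This is an open condition. Since $\Sigma$ has constant cardinality, it is locally constant, and so are $\varepsilon$
and $c$. Finally, (d) over $R$ follows from Lemma \ref{nakayama}.
\eop

\section{Rigidity}

We now prove Theorem \ref{main}. By Corollary \ref{factor}, a family $\Phi$ may be regarded as a morphism
$P\to\Emb^\pm(T,T')$, written $E\mapsto\Phi_E$.

Let $f:P\to M_{T'}$ preserve inertia. The sign $\varepsilon$ cuts $P$ into two open and closed parts. The
identification $M_{T'}=M_{T'^{op}}$ inverts automorphisms, so it changes the sign of all weights. On the part where
$\varepsilon=-1$ we replace $T'$ by $T'^{op}$. We may thus suppose that $\varepsilon=+1$.

\sub{Construction of the functors}

Let $N_\bullet(P)$ be the part of $N_\bullet(T)$ lying over $P$. It is contained in $\uHom(\Theta^{[\bullet]},P)$,
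because $P$ is open and closed. For $X\in N_n(P)$, regard $\gr X$ as a decomposition indexed by $C_n$. Let
$\ell:\ZZ^{C_n}\to\ZZ^{[n]}$ send $e_v$ to $v$, and put
$$
\gamma(X)=\ell(c(\gr X)),\qquad\nu(X)=f(X)\tw{-\gamma(X)}.
$$

\begin{lemma}\label{simplicial}
The maps $\nu$ form a simplicial morphism $N_\bullet(P)\to N_\bullet(T')$ over $f$.
\end{lemma}
\pf
By Proposition \ref{weights}(d), the weights of $\gr f(X)$ lie in $\gamma(X)+C_n$. So $\nu(X)\in N_n(T')$. Composition
with $f$ is simplicial, and so is the action of $\ZZ^{[\bullet]}$. It remains to show that $\gamma$ is simplicial.
Its target is discrete, so this amounts to the equalities $\gamma(\alpha^*X)=\alpha^*\gamma(X)$ for
$\alpha:[m]\to[n]$.

Let $\sigma:C_n\to C_m$ be the restriction of $\alpha^*$. Restrict $X$ to the affine subspace on which $t_i=0$ for
$i$ in the image of $\alpha$. The torus $G_{\ZZ^{[m]}}$ acts trivially on this subspace. Since $X$ is an iterated
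extension of objects $Y\tw v$ with $v\in C_n$, we obtain a family of decompositions indexed by $C_m$.

This family equals $\gr(\alpha^*X)$ where the remaining coordinates are $1$, and $\sigma_*\gr X$ where they are $0$.
As $c$ is locally constant, Proposition \ref{weights}(c) gives $c(\gr\alpha^*X)=\sigma_*c(\gr X)$. Now apply $\ell$
and use $\ell\sigma_*=\alpha^*\ell$.
\eop

By Proposition \ref{nerve}, $\nu$ gives functors
$$
F_E:(T_R)_{/E}\longrightarrow(T'_R)_{/f(E)},
$$
natural in $R$ and in $E\in P(R)$. Define $\Phi_E(X)$ to be the source of the arrow $F_E(X\xrightarrow{0}E)$. Then
$\Phi_E$ is a natural functor from $T$ to $T'$ over $R$, and it depends naturally on $E$.

\begin{lemma}\label{embedding}
The natural functor $\Phi_E$ has weight one, hence is linear. It is fully faithful.
\end{lemma}
\pf
We may work locally on the base, so that all locally constant functions are constant. Over $B\Gm$, consider the vertex
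$X\tw1\xrightarrow{0}E$. Its associated graded has the three pieces $X$, $X[1]$, $E$. Their bidegrees, for the
filtration and for the additional $\Gm$, are $(0,1)$, $(1,1)$, $(1,0)$.

Write $c(X,X[1],E)=(c_1,c_2,c_3)$. By Proposition \ref{weights}(c), $\gamma=c_2+c_3$. After applying $\nu$, the
bidegrees lie in
$$
(0,c_1+c_2)+\{(0,1),(1,1),(1,0)\}.
$$
The piece of filtration degree $0$ is $\Phi_E(X\tw1)$, which is therefore pure of weight $1+c_1+c_2$.

By Proposition \ref{weights}(c) and (b), $c_1+c_2$ is the first coordinate of $c(D(X),E)=c(0,E)$. The decomposition
$(0,E)$ is fixed by the constant map onto the second index, so this coordinate is zero by (c). Thus $\Phi_E$ has weight
one, and Proposition \ref{linear} applies.

In each degree $\nu$ preserves inertia, being a restriction of $\uHom(\Theta^{[n]},f)$ followed by a twist. As $f$ also
preserves inertia, so does the induced map between the fibres over $E$ and $f(E)$. In the fibre over $E$, the edge
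$X\to0\to E$ has automorphism space $\Aut(X)$. Its image is $\Phi_E(X)\to0\to f(E)$. Hence $\Aut(X)\to\Aut(\Phi_E(X))$
is an equivalence.

Taking $\pi_1$, we see that $\Phi_E$ is bijective on $\Ext^{-1}(X,X)$ for all $X\in T_R$. Applied to $X\oplus Y[i+1]$,
this shows that it is bijective on $\Ext^i(X,Y)$.
\eop

We have obtained a morphism $\Phi:P\to\Emb(T,T')$.

\begin{lemma}\label{recover}
There is an isomorphism $f(E)\cong\Phi_E(E)$, natural in $E$.
\end{lemma}
\pf
Now use $\Theta$ as a parameter space. The arrow $t:E\tw1\to E$ is a family over $\Theta$ of objects lying over $E$. Let
$Y$ be the source of its image under $F_E$. Since $t$ vanishes on $B\Gm$, we have $\gr Y=\Phi_E(E\tw1)$, which is pure of
weight one. By Lemma \ref{window}, $Y=Y'\tw1$ for a unique $Y'\in T'_R$. The fibres of $Y$ at $0$ and $1$ are thus
naturally isomorphic.

The fibre at $0$ is $\Phi_E(E)$. The fibre at $1$ is the source of $F_E(\mathrm{id}_E)$. The last graded piece of the
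vertex $\mathrm{id}_E$ is zero. By Proposition \ref{weights}(d) the same holds for its image under $\nu$. So
$F_E(\mathrm{id}_E)$ is an isomorphism onto $f(E)$.
\eop

\sub{Uniqueness}

The functions $\varepsilon$ and $c$ depend only on the homotopy class of $f$, and the rest of the construction is natural
in $f$. We have thus defined a section of $\Phi\mapsto f_\Phi$ over the space of inertia-preserving morphisms. To finish
the proof of (i), we must show that this section, applied to an inertia-preserving morphism of the form $f=f_\Psi$,
returns $\Psi$ naturally in $\Psi$. After cutting $P$ in two, we may assume that $\Psi$ takes its values in $\Emb(T,T')$.

Let $E$ be a decomposition indexed by $S$. By Lemma \ref{pure}, the composite of $\Psi$ with $E:BG_{\ZZ^S}\to P$ is a
constant functor twisted by some $m(E)\in\ZZ^S$. The function $m$ is locally constant, so $m(E^+)=m(E)$. At a geometric
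point, the weights of $f_\Psi(E^+)$ are therefore the $m(E)+e_s$. By Proposition \ref{weights}(a), $\varepsilon=+1$ and
$c=m$.

Next consider the simplicial morphism
$$
N_\bullet(P)\longrightarrow\uHom(\Theta^{[\bullet]},\Emb(T,T'))=\Emb(T,T')\times\underline{\ZZ^{[\bullet]}}
$$
induced by $\Psi$. Let $X$ be a chain lying over $E$. The first component of its image is $\Psi_E$, by evaluation at $1$.
The second is $\ell(m(\gr X))=\gamma(X)$, by restriction to $BG_{\ZZ^{[n]}}$.

Hence $f_\Psi(X)=\Psi_E(X)\tw{\gamma(X)}$, and $\nu(X)=\Psi_E(X)$, as simplicial morphisms. So $F_E$ is the functor
induced by $\Psi_E$, and $\Phi_E=\Psi_E$ as natural functors. By Proposition \ref{linear} they agree as linear functors.
These identifications are natural in $E$ and $\Psi$. This proves (i).

\sub{Isomorphisms}

Suppose that every $\Phi_v$ is an equivalence and that $g_\Phi$ is an isomorphism onto $K_{P'}$. Then Lemma
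\ref{cartesian} shows that $f_\Phi$ is an isomorphism onto $P'$.

Conversely, suppose that $f=f_\Phi$ is an isomorphism onto $P'$. We may again assume that $\Phi$ takes its values in
$\Emb(T,T')$. Let $E\in P(R)$ and $Y\in T'_R$. The degeneration of $f(E)$ to $f(E)\oplus D(Y)$ is a morphism
$\Theta\times\Spec R\to P'$. It equals $f\circ x$ for a morphism $x$ to $P$ with $x(1)=E$.

By Lemma \ref{pure}, $\Phi_{x(0)}\cong\Phi_E$. Therefore
$$
f(E)\oplus Y\oplus Y[1]\cong\Phi_E(x(0)).
$$
As $\Phi_E$ is fully faithful and $T_R$ is idempotent complete, $Y$ lies in the image of $\Phi_E$. So $\Phi_E$ is an
equivalence.

In a stable category every class in $K_0$ is the class of an object. The maps $P(R)\to K_P(R)$ and
$M_{T'}(R)\to K_{T'}(R)$ are therefore surjective on $\pi_0$. The first surjectivity shows that every $\Phi_v$ is an
equivalence, so Lemma \ref{cartesian} applies. The second then shows that the fibres of $g_\Phi$ are contractible over
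$K_{P'}(R)$ and empty elsewhere. This proves (ii), and completes the proof of Theorem \ref{main}.
\eop

\section{Example: rigidity for complexes on a variety}

Let $k$ be algebraically closed, and let $X$, $Y$ be smooth connected projective varieties. Write $M_X$ for
$M_{\Perf(X)}$. It is the stack of morphisms from $X$ to the moduli stack of perfect complexes of \cite[\S 21]{HS}. It is
locally geometric and locally of finite presentation \cite{TV}. Its connected components are therefore open and closed,
and each has a $k$-point.

The derived category of a smooth connected projective variety is indecomposable \cite[Proposition 3.10]{Hu}. So
$\Perf(X)$ is connected, by Lemma \ref{examples}(a). Duality identifies $\Perf(Y)$ with its opposite.

\begin{corollary}
(a) Some connected component of $M_X$ admits an inertia-preserving morphism to $M_Y$ if and only if there is a fully
faithful exact $k$-linear functor $D^b(X)\to D^b(Y)$.
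\newline
(b) Some connected component of $M_X$ is isomorphic to a connected component of $M_Y$ if and only if $X$ and $Y$ are
derived equivalent. In that case $M_X\cong M_Y$. If moreover $\omega_X$ or its inverse is ample, then $X\cong Y$.
\end{corollary}
\pf
For the direct implications, apply Theorem \ref{main} and evaluate $\Phi$ at a $k$-point. Conversely, a fully faithful
exact $k$-linear functor is given by a Fourier--Mukai kernel \cite{Or}. It therefore induces a monomorphism
$M_X\to M_Y$, which is an isomorphism if the functor is an equivalence. The last assertion is the theorem of Bondal and
Orlov \cite{BO}.
\eop

\sub{Twists by line bundles}

Let $P$ be a connected component of $M_X$ and $L$ a line bundle on $P$. The scalar automorphisms of the objects act on
$L$ with some weight $w$, which is constant on $P$. Let $\tau_L:P\to P$ be the morphism $E\mapsto E\otimes L_E$.

\begin{corollary}\label{list}
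Suppose that $HH^1(X)=0$. The isomorphisms from $P$ to connected components of $M_Y$ are exactly the morphisms
$$
E\mapsto\Psi(E\otimes L_E)\qquad\mbox{and}\qquad E\mapsto\Psi(E\otimes L_E)^\vee,
$$
where $\Psi:\Perf(X)\to\Perf(Y)$ is a Fourier--Mukai equivalence and $L$ is a line bundle on $P$ of weight $0$ or $-2$.
\end{corollary}
\pf
Linear functors are given by kernels \cite{To}, and the kernels of equivalences form an open substack of $M_{X\times Y}$
\cite{TV}. For such a kernel $\mathcal K$ we have $\Ext^i(\mathcal K,\mathcal K)=HH^i(X)$. This is $k$ for $i=0$, and zero
for $i<0$ and for $i=1$.

The complexes with $\Ext^0=k$ and no negative Ext groups form a $\Gm$-gerbe over an algebraic space locally of finite type
\cite{Li}, whose tangent spaces are the groups $\Ext^1$. So the stack of equivalences is a disjoint union of copies of
$B\Gm$. A morphism to it from $P$ has the form $E\mapsto\Psi\otimes L_E$. By Theorem \ref{main} it remains to decide when
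$\tau_L$ is invertible.

On the scalar automorphisms of a nonzero object of $P$, the morphism $\tau_L$ acts by $\lambda\mapsto\lambda^{1+w}$. This
is a monomorphism of group schemes only if $w=0$ or $w=-2$. Conversely $\tau_L^*L\cong L^{1+w}$. So $\tau_L$ has the
inverse $\tau_{L^{-1}}$ if $w=0$, and is its own inverse if $w=-2$.
\eop

Some hypothesis on $HH^1$ is needed here. On a component of rank zero, the automorphism $E\mapsto E\otimes\det E$ of the
introduction is $f_\Phi$ for $\Phi_v=-\otimes\det v$. Along the family $E\oplus N\oplus\mathcal O_X[1]$, with
$N\in\mathrm{Pic}^0(X)$, the functor $\Phi$ runs through the tensor products with the line bundles $\det E\otimes N$. If
$\mathrm{Pic}^0(X)$ has positive dimension, the uniqueness in Theorem \ref{main} shows that this automorphism is not of
the form given in Corollary \ref{list}.

\begin{thebibliography}{99}

\bibitem{ABG} D. Alfaya, I. Biswas, T. L. G\'omez. Isomorphisms between moduli stacks of vector bundles with fixed
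determinant. arXiv:2511.20473.

\bibitem{ABGM} D. Alfaya, I. Biswas, T. L. G\'omez, S. Mukhopadhyay. Torelli theorem for moduli stacks of vector bundles
and principal $G$-bundles. arXiv:2310.07666.

\bibitem{BO} A. Bondal, D. Orlov. Reconstruction of a variety from the derived category and groups of autoequivalences.
{\em Compositio Math.} {\bf 125} (2001).

\bibitem{CO} R. Cheng, N. Olander. Derived categories of quadric bundles and moduli stacks of spinor sheaves.
arXiv:2602.20263.

\bibitem{DK} T. Dyckerhoff, M. Kapranov. Higher Segal spaces I. arXiv:1212.3563.

\bibitem{FS} E. Friedlander, A. Suslin. Cohomology of finite group schemes over a field. {\em Invent. Math.} {\bf 127}
(1997).

\bibitem{GKT} I. G\'alvez-Carrillo, J. Kock, A. Tonks. Decomposition spaces, incidence algebras and M\"obius inversion
III. {\em Adv. Math.} {\bf 334} (2018).

\bibitem{GGL} S. Ghosh, T. Gong, M. Lieblich. Torelli theorem for moduli stacks of vector bundles on tame Deligne Mumford
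curves. arXiv:2609.29011.

\bibitem{HL} D. Halpern-Leistner. On the structure of instability in moduli theory. arXiv:1411.0627.

\bibitem{HS} A. Hirschowitz, C. Simpson. Descente pour les $n$-champs. arXiv:math/9807049.

\bibitem{Hu} D. Huybrechts. {\em Fourier--Mukai transforms in algebraic geometry.} Oxford University Press (2006).

\bibitem{KP} A. Kouvidakis, T. Pantev. The automorphism group of the moduli space of semi stable vector bundles.
{\em Math. Ann.} {\bf 302} (1995).

\bibitem{Li} M. Lieblich. Moduli of complexes on a proper morphism. {\em J. Algebraic Geom.} {\bf 15} (2006).

\bibitem{Lu} J. Lurie. {\em Higher algebra} (2017).

\bibitem{Mo} T. Moulinos. The geometry of filtrations. {\em Bull. London Math. Soc.} {\bf 53} (2021). arXiv:1907.13562.

\bibitem{Or} D. Orlov. Equivalences of derived categories and K3 surfaces. {\em J. Math. Sci.} {\bf 84} (1997).

\bibitem{Re} C. Rezk. A model for the homotopy theory of homotopy theory. {\em Trans. Amer. Math. Soc.} {\bf 353} (2001).

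\bibitem{Si} C. Simpson. The Hodge filtration on nonabelian cohomology. {\em Proc. Sympos. Pure Math.} {\bf 62}, Part 2
(1997).

\bibitem{To} B. To\"en. The homotopy theory of dg-categories and derived Morita theory. {\em Invent. Math.} {\bf 167}
(2007).

\bibitem{TV} B. To\"en, M. Vaqui\'e. Moduli of objects in dg-categories. {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 40}
(2007).

\bibitem{Wa} F. Waldhausen. Algebraic $K$-theory of spaces. {\em Lecture Notes in Math.} {\bf 1126}, Springer (1985).

\end{thebibliography}

\end{document}
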